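\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Tail}{Tail}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Isolated singularities]{Isolated singularities of fractional $p$-harmonic functions: Classification and limit at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35A21, 35B40, 46E35}

\begin{document}

\begin{abstract}
Serrin, and later Kichenassamy and V\'eron, classified the isolated singularities of $p$-harmonic functions that are bounded from one side. We prove such a classification for the fractional $p$-Laplacian, at a point and at infinity, whenever $sp>n$ or $p\ge2$. We also show that the one-sided bound is automatic if $p(1-s)>n+1$. In this range every isolated singularity is removable or asymptotic to a nonzero multiple of the fundamental solution. At infinity, and for $p\geq 2$, the bound is automatic exactly when $p(1-s)\ge1$. The results apply to the extremals of the fractional Morrey inequality in every dimension.

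\noindent\textsc{Keywords: fractional $p$-Laplacian, isolated singularities, exterior domains, Morrey's inequality}
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $0<s<1$ and $1<p<\infty$. This article concerns solutions of
\begin{equation}\label{eq:main}
(-\Delta_p)^su(x):=\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\dd y=0
\end{equation}
in a punctured ball or outside a ball. As usual, $u$ belongs to the tail space
\[
L^{p-1}_{sp}(\R^n)=\Bigl\{u:\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\dd y<\infty\Bigr\},
\]
which is needed for the operator to be defined. The model is the fundamental solution
\[
\Gamma(x)=\begin{cases}|x|^{\frac{sp-n}{p-1}}&\text{if }sp\ne n,\\ \log|x|&\text{if }sp=n.\end{cases}
\]

For the local $p$-Laplacian with $n\geq2$, the following facts are classical \cite{S1,S2,KV}.
\begin{itemize}
\item[(i)] At an isolated singularity, a solution that is bounded from one side satisfies the equation with a Dirac mass on the right-hand side.
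\item[(ii)] If the mass is nonzero, the solution is asymptotic to a multiple of the fundamental solution, up to an additive constant.
\item[(iii)] The one-sided bound cannot be omitted, since there are sign-changing solutions $|x|^{-\beta}\omega(x/|x|)$ with $\beta>0$.
\end{itemize}
Hynd and Seuffert \cite{HS2} used (i) and (ii) to prove that, for $p>n$, bounded $p$-harmonic functions in exterior domains converge at infinity. Their motivation came from the extremals of Morrey's inequality \cite{HS1}. Tavakoli \cite{T} studied the extremals of the fractional inequality
\begin{equation}\label{eq:morrey}
[u]_{C^{s-\frac np}(\R^n)}\le C_\star[u]_{W^{s,p}(\R^n)},\qquad sp>n.
\end{equation}
He obtained their limit at infinity for $n\ge2$ from their anti-symmetry. He left open the fractional versions of (i), (ii) and the theorem of Hynd and Seuffert, as well as the limit and the sign of the extremals when $n=1$.

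We settle these questions. We also find that (iii) has no fractional counterpart in a large range of parameters. Our main result is the following (Theorem \ref{thm:point}).

\smallskip
\emph{Let $p(1-s)>n+1$ and let $u$ be any solution of \eqref{eq:main} in a punctured ball. Then}
\begin{equation}\label{eq:exp}
u=a+c\,\Gamma+o(\Gamma)
\end{equation}
\emph{at the puncture, for some $a,c\in\R$. The singularity is removable if and only if $c=0$.}
\smallskip

No sign condition is imposed, and no growth condition beyond the tail space. If $|\Gamma|\to\infty$, the constant $a$ can of course be absorbed in the error. We prove in addition:
\begin{itemize}
\item[(A)] If $sp>n$ or $p\ge2$, then \eqref{eq:exp} holds, at a point or at infinity, for every solution that is bounded from one side. For $sp>n$ the equation holds across the point with a Dirac mass, and bounded exterior solutions have a limit at infinity (Theorems \ref{thm:point} and \ref{thm:infty}).
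\item[(B)] For $p\ge2$, the expansion \eqref{eq:exp} holds at infinity for \emph{all} exterior solutions if and only if $p(1-s)\ge1$ (Theorem \ref{thm:infty} and Remark \ref{rem:sharp}).
\item[(C)] If $p(1-s)>n+1$, an exterior solution with $c=0$ converges at the rate $1/|x|$. If also $p>n+2$, the next term is $b\cdot x/|x|^2$, with an explicit moment $b$ (Theorem \ref{thm:dipole}).
\item[(D)] If $p(1-s)>n+1$ and $sp\neq n$, the only solutions in $\R^n\setminus\{0\}$ are $a+c\Gamma$ (Corollary \ref{cor:liouville}).
\end{itemize}
Some restriction on the parameters is necessary in the main result. We determine the optimal one at a finite point only when $sp=n$; see Remark \ref{rem:sharp}.

The key step is in Section \ref{sec:onesided}, where we show that a solution cannot be unbounded in both directions. We double the variables, as in the method of Ishii and Lions \cite{IL}, which Biswas and Topp \cite{BT} applied to \eqref{eq:main}. The new point is that, when $n+sp<p-1$, the two integrands can be compared at the \emph{same} point $y$. This comparison is not affected by a weight in $y$, so it survives an inversion, although the equation itself does not. In Section \ref{sec:point} we classify one-sided singularities by blow-up and comparison with $a+c\Gamma$, in the spirit of \cite{KV} and of comparison with cones \cite{CEG}. Section \ref{sec:infty} treats infinity, and Section \ref{sec:morrey} returns to \eqref{eq:morrey}.

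The closest earlier work is that of Kim and Lee \cite{KL}. They assume $sp\le n$ and a one-sided bound, and they allow measurable kernels and lower order terms. At a non-removable singularity they prove that $|u|$ is comparable to $\Gamma$ if $sp<n$, and that $u=O(\Gamma)$ if $sp=n$. For the linear B\^ocher theorem see \cite{LWX}. Exact asymptotics of positive solutions of critical equations with a Hardy potential are obtained by blow-up in \cite{H}, and positive homogeneous solutions in cones are studied in \cite{BQ}. Further properties of the extremals of \eqref{eq:morrey} are in \cite{BPS}, and the decay of the local extremals is studied in \cite{HLL}.

\section{Preliminaries}

\subsection{Notation}
We write $B_r=B(0,r)$, $x^*=x/|x|^2$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $J(t)=|t|^{p-2}t$ and
\[
q=p-1,\qquad N=n+sp,\qquad \theta=\frac Nq,\qquad \alpha=\frac{sp-n}{q}.
\]
The condition $p(1-s)>n+1$ is the same as $\theta<1$. It implies $q>n$, $q>sp$ and $p>2$. The symbol $\simeq$ denotes comparability up to positive constants. We often use
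\begin{equation}\label{eq:J}
|J(a)-J(b)|\simeq|a-b|\,(|a|+|b|)^{q-1}.
\end{equation}
Finally,
\begin{align*}
\E(u,\phi)&=\iint_{\R^n\times\R^n}\frac{J(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^N}\dd x\dd y,\\
\Tail(u;x_0,r)^q&=r^{sp}\int_{|y-x_0|>r}\frac{|u(y)|^q}{|y-x_0|^N}\dd y.
\end{align*}

\subsection{Notions of solutions}
A function $u\in W^{s,p}_{\mathrm{loc}}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is \emph{$(s,p)$-harmonic} in $\Omega$ if $\E(u,\phi)=0$ for all $\phi\in C_c^\infty(\Omega)$. We use the representative that is continuous in $\Omega$.

Let $u$ be $(s,p)$-harmonic in $B(x_0,4r)$, and let $B=B(x_0,r)$. For some $\delta_0>0$,
\begin{equation}\label{eq:holder}
r^{\delta_0}[u]_{C^{\delta_0}(B)}+r^{s-\frac np}[u]_{W^{s,p}(B)}\le C\Bigl(\sup_{B(x_0,2r)}|u|+\Tail(u;x_0,2r)\Bigr).
\end{equation}
If also $u\ge0$ in $B(x_0,4r)$, then
\begin{equation}\label{eq:harnack}
\sup_Bu+\Tail(u_+;x_0,r)\le C\Bigl(\inf_Bu+\Tail(u_-;x_0,4r)\Bigr).
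\end{equation}
See \cite{DKP1}, \cite[Theorem 1.1 and Lemma 4.2]{DKP2} and \cite{Co}. These estimates need no relation between $sp$ and $n$, since adding dummy variables preserves the equation.

By \cite[Theorem 1.2]{LOS}, the right-hand side of \eqref{eq:holder} also bounds $r\|\nabla u\|_{L^\infty(B)}$. We use this only in the part $1\le p(1-s)\le n+1$ of Theorem \ref{thm:onesided}(ii).

Weak solutions are viscosity solutions \cite[Theorem 1.2 and Section 3]{KKL}. We need the following consequence. Suppose that $u-\phi$ has a local minimum at $x\in\Omega$, where $\phi\in C^2$, and that $p\ge2$, or $\nabla\phi(x)\ne0$, or $\phi$ is constant. Then
\begin{equation}\label{eq:visc}
\limsup_{\rho\to0}\int_{|y-x|>\rho}\frac{J(u(y)-u(x))}{|x-y|^N}\dd y\le0.
\end{equation}

\begin{lemma}\label{lm:sup}
If $u$ is $(s,p)$-harmonic in $B(x_0,2r)$, then
\[
|u(x_0)|^q\le Cr^{sp}\int_{\R^n}\frac{|u(y)|^q}{(r+|y-x_0|)^N}\dd y.
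\]
\end{lemma}
\begin{proof}
This is a standard point selection. Let $r=1$, $x_0=0$, and call the integral $T$. Let $x_1$ maximize $(1-|x|)^n|u(x)|^q$ over $\overline{B_1}$. Put $d=1-|x_1|$ and $M=|u(x_1)|$, so that $|u(0)|^q\le d^nM^q$. We may assume $d^nM^q>T$. Then $|u|\le CM$ in $B(x_1,d/2)$ and $\Tail(u;x_1,d/2)^q\le Cd^{-n}T\le CM^q$. By \eqref{eq:holder}, $|u|\ge M/2$ on a ball of radius $d/C$ about $x_1$. Hence $d^nM^q\le CT$.
\end{proof}

\subsection{Inversion and cones}
We treat the origin and infinity together. Put $\gamma=sp-n$ and let $\kappa\in\{0,\gamma\}$. Let $D\subset\R^n\setminus\{0\}$ be open. We call $v$ a \emph{$0$-solution} in $D$ if it is $(s,p)$-harmonic there. We call it a \emph{$\gamma$-solution} in $D$ if $v(x)=u(x^*)$ with $u$ $(s,p)$-harmonic in $D^*$. If $\gamma=0$, the two notions agree by the change of variables below. Set
\[
k(x,y)=\frac{|y|^\kappa}{|x-y|^N},\qquad \dd\mu=\frac{|y|^\kappa\dd y}{(1+|y|)^N}.
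\]
For $\kappa=\gamma$ the substitution $z=y^*$ gives
\begin{equation}\label{eq:inv}
|x^*-z|^{-N}\dd z=|x|^Nk(x,y)\dd y.
\end{equation}
In both cases $v\in L^q(\mu)$. The class of $\kappa$-solutions is invariant under dilations and under $v\mapsto a+cv$. Define
\[
\sigma_0=n+\kappa,\qquad\sigma_\infty=sp-\kappa,\qquad\lambda=\frac{\sigma_\infty-\sigma_0}{q},\qquad
G(x)=\begin{cases}|x|^\lambda&\text{if }\lambda\ne0,\\ \log\frac1{|x|}&\text{if }\lambda=0.\end{cases}
\]
The numbers $\sigma_0,\sigma_\infty$ are $n$ and $sp$ in some order. Moreover $G=\pm\Gamma$ if $\kappa=0$, and $G(x)=\Gamma(x^*)$ if $\kappa=\gamma$. Note that $G\in L^q(\mu)$. We call the functions $a+cG$ \emph{cones}.

The function $\Gamma$ solves \eqref{eq:main} pointwise in $\R^n\setminus\{0\}$; see \cite{BMS,DQ} and \cite[Section 6]{T}. The reason, in every dimension, is that inversion in the sphere $|y|=|x|$ reverses the sign of the integrand. Thus cones are $\kappa$-solutions in $\R^n\setminus\{0\}$.

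\begin{lemma}\label{lm:touch}
Let $v$ be a $\kappa$-solution near $x\ne0$, and let $v-\phi$ have a local minimum at $x$.
\begin{itemize}
\item[(a)] If $\phi$ is a cone, then
\[
\int_{\R^n}\bigl[J(v(y)-v(x))-J(\phi(y)-\phi(x))\bigr]k(x,y)\dd y\le0.
\]
In particular, $v-\phi$ is constant almost everywhere if the minimum is global.
\item[(b)] If $\theta<1$ and $\phi\in C^2$, then $\int_{\R^n}J(v(y)-v(x))k(x,y)\dd y\le0$.
\end{itemize}
Both integrals converge absolutely. The inequalities are reversed at a local maximum.
\end{lemma}
\begin{proof}
By \eqref{eq:inv} it suffices to take $\kappa=0$. In (a) the integrand is nonnegative near $x$. In (b) it is bounded below near $x$ by $-C|x-y|^{q-N}$, which is integrable since $q>sp$. Now use \eqref{eq:visc}, the equation for $\Gamma$, and monotone convergence.
\end{proof}

Suppose that $\theta<1$ and that the $\kappa$-solution $v$ is Lipschitz near $x$. Then the integral in (b) is absolutely convergent and continuous near $x$, so the weak formulation gives
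\begin{equation}\label{eq:pointwise}
\int_{\R^n}J(v(y)-v(x))k(x,y)\dd y=0.
\end{equation}

\section{One-sided bounds}\label{sec:onesided}

\begin{theorem}\label{thm:onesided}
\begin{itemize}
\item[(i)] Let $p(1-s)>n+1$. If $u$ is $(s,p)$-harmonic in $B_1\setminus\{0\}$, then $u$ is bounded from above or from below near the origin.
\item[(ii)] Let $p\ge2$ and $p(1-s)\ge1$. If $u$ is $(s,p)$-harmonic outside a ball, then $u$ is bounded from above or from below near infinity.
\end{itemize}
\end{theorem}

The proof uses two lemmas. The first is the pointwise comparison mentioned in the introduction.

\begin{lemma}\label{lm:two}
Let $\theta<1$ and $\Lambda>0$, and let $x,x',y$ be distinct points. If
\[
a\le\Lambda|y-x|,\qquad b\ge-\Lambda|y-x'|,\qquad b-a>\theta\Lambda|x-x'|,
\]
then $J(a)|x-y|^{-N}<J(b)|x'-y|^{-N}$.
\end{lemma}
\begin{proof}
This is clear if $a\le0\le b$. If $a>0$, Bernoulli's inequality gives
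\[
\frac ba>1+\theta\frac{|x-x'|}{|y-x|}\ge\Bigl(1+\frac{|x-x'|}{|y-x|}\Bigr)^\theta\ge\Bigl(\frac{|y-x'|}{|y-x|}\Bigr)^\theta.
\]
Raise this to the power $q$. The case $b<0$ is symmetric.
\end{proof}

The second lemma allows us to replace the values in a ball by constants.

\begin{lemma}\label{lm:replace}
Let $p\ge2$ and $v\in L^q(\mu)$. If $M$ is large, then for all $|x|\ge2$ and $\tau\in\R$,
\[
\int_{B_1}J(-M-\tau)k(x,y)\dd y\le\int_{B_1}J(v(y)-\tau)k(x,y)\dd y\le\int_{B_1}J(M-\tau)k(x,y)\dd y.
\]
\end{lemma}
\begin{proof}
By symmetry we need only the second inequality. Here $k(x,y)\simeq|x|^{-N}|y|^\kappa$. Put $f=J(M-\tau)-J(v-\tau)$, which is nonnegative where $v\le M$. By \eqref{eq:J},
\[
f\ge C^{-1}M(M+|\tau|)^{q-1}\ \text{ on }\{v\le M/2\},\qquad f\ge-Cv^qM^{1-q}(M+|\tau|)^{q-1}\ \text{ on }\{v>M\}.
\]
For large $M$, the first set carries at least half of the $|y|^\kappa\dd y$ measure of $B_1$. So the integral of $fk$ is at least
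\[
|x|^{-N}(M+|\tau|)^{q-1}\bigl(C^{-1}M-CM^{1-q}\bigr),
\]
with $C$ independent of $M,\tau,x$. This is positive for large $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onesided}}
In (i) take $v(x)=u(x^*)$ and $\kappa=\gamma$. In (ii) take $v=u$ and $\kappa=0$. After a dilation, $v$ is a $\kappa$-solution in $\{|x|>1/2\}$. We must bound it from one side near infinity.

By Lemma \ref{lm:sup}, $|v(x)|\le C|x|^{\sigma_\infty/q}$ for large $|x|$. Thus $v$ grows sublinearly if $\theta<1$. In (ii), Lemma \ref{lm:sup} and the gradient estimate give
\begin{equation}\label{eq:flat}
|\nabla v(x)|^q\le C|x|^{sp-q}\int_{\R^n}\frac{|v(y)|^q}{(|x|+|y|)^N}\dd y\to0\qquad\text{as }|x|\to\infty,
\end{equation}
because $sp\le q$. So the growth is sublinear in this case too.

Fix $M\ge\sup_{1\le|x|\le2}|v|$ as in Lemma \ref{lm:replace}. Let $v^\pm=v$ for $|x|>1$ and $v^\pm=\pm M$ for $|x|\le1$. Then $v^+$ and $-v^-$ are upper semicontinuous. Given $L>0$, put $\eta=(1-\theta)L$ if $\theta<1$, and $\eta=0$ otherwise. Define
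\[
F(x,x')=v^+(x)-v^-(x')-L|x-x'|-\eta\langle x\rangle-\eta\langle x'\rangle.
\]
\textbf{Claim:} If $\sup F>2M$, the supremum is attained at a pair with $|x|\le2$ or $|x'|\le2$.

\textit{Step 1. The case $\theta<1$.} The supremum is attained, by sublinear growth. Suppose that this happens at $(x,x')$ with $|x|,|x'|>2$. Then $x\ne x'$. Varying one point at a time shows that $v$ is touched by smooth functions, from above at $x$ and from below at $x'$. It also shows that, for every $y$,
\[
a:=v^+(y)-v(x)\le(L+\eta)|y-x|,\qquad b:=v^-(y)-v(x')\ge-(L+\eta)|y-x'|.
\]
Since $F(x,x')>2M$,
\[
b-a\ge v(x)-v(x')-2M>L|x-x'|\ge\theta(L+\eta)|x-x'|.
\]
Lemma \ref{lm:two} therefore gives, for almost every $y$,
\[
J(v^+(y)-v(x))\,k(x,y)<J(v^-(y)-v(x'))\,k(x',y).
\]
By Lemmas \ref{lm:touch}(b) and \ref{lm:replace}, both sides are integrable, the left side has nonnegative integral, and the right side has nonpositive integral. This is a contradiction.

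\textit{Step 2. The case $\theta\ge1$.} This occurs only in (ii), so $\kappa=\eta=0$. By \eqref{eq:flat}, $F(x,x')\le C_L-\frac L2|x-x'|$. Moreover $v(x)-v(x')\to0$ when $x,x'$ tend to infinity at bounded distance. Hence the supremum is attained.

Suppose again that $|x|,|x'|>2$ at the maximum. As before, $x\ne x'$, and $v$ is touched by smooth functions at both points. Translating the pair gives
\[
v^+(x+z)-v(x)\le v^-(x'+z)-v(x')\qquad\text{for all }z.
\]
The inequality is strict for large $|z|$, by \eqref{eq:flat} and since $v(x)>v(x')$. Consequently
\[
\lim_{\rho\to0}\int_{|z|>\rho}\frac{J(v^-(x'+z)-v(x'))-J(v^+(x+z)-v(x))}{|z|^N}\dd z\in(0,\infty].
\]
By \eqref{eq:visc} and Lemma \ref{lm:replace} this limit is nonpositive. The claim follows.

\textit{Step 3. Conclusion.} The numbers
\[
P=\sup_x\bigl(v^+(x)-L|x|-\eta\langle x\rangle\bigr),\qquad Q=\sup_x\bigl(-v^-(x)-L|x|-\eta\langle x\rangle\bigr)
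\]
are finite, and $P+Q\le\sup F$. By the claim, $\sup F$ is at most one of the three numbers $2M$, $P+M+2L$ and $Q+M+2L$. In each case
\[
\min\{P,Q\}\le M+2L.
\]
Along some sequence $L\to0$, the minimum is always $P$ or always $Q$. In the limit we obtain $v\le M$ throughout $\{|x|>1\}$, or $v\ge-M$ throughout $\{|x|>1\}$. \qed

\begin{remark}\label{rem:sharp}
If $p(1-s)<1$, the function $x_1$ belongs to the tail space and is $(s,p)$-harmonic in $\R^n$. It is not bounded from either side and does not satisfy \eqref{eq:exp} at infinity. So the condition $p(1-s)\geq1$ in (ii) is sharp.

If $sp=n$, inversion preserves the equation. The conclusion of (i) then holds exactly when $p\ge n+1$, and $x_1/|x|^2$ is a counterexample otherwise. If $p=2$ and $s>1/2$, then $\partial_1\Gamma$ is a counterexample. We do not know the optimal range in (i) in general.
\end{remark}

\section{Isolated singularities}\label{sec:point}

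\begin{theorem}\label{thm:point}
Let $u$ be $(s,p)$-harmonic in $B_1\setminus\{0\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $p(1-s)>n+1$;
\item[(b)] $sp>n$ or $p\ge2$, and $u$ is bounded from one side near the origin.
\end{itemize}
Then there are $a,c\in\R$ such that $u=a+c\Gamma+o(\Gamma)$ as $x\to0$. The function $u$ is $(s,p)$-harmonic in $B_1$ if and only if $c=0$. If $sp>n$, then $u\in W^{s,p}_{\mathrm{loc}}(B_1)$ and
\begin{equation}\label{eq:dirac}
\E(u,\phi)=-A\,J(c)\,\phi(0)\qquad\text{for all }\phi\in C_c^\infty(B_1),
\end{equation}
where $A=A(n,s,p)>0$.
\end{theorem}

The main part of the proof is the following statement, which will also be used at infinity.

\begin{proposition}\label{prop:class}
Let $sp>n$ or $p\ge2$. Let $v$ be a $\kappa$-solution in $B_2\setminus\{0\}$ with $v\ge0$ in $B_1$. Then $v=a+cG+o(G)$ as $x\to0$, for some $a,c\in\R$. If $c=0$, one can choose $a$ so that also $v\to a$.
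\end{proposition}

\subsection{Comparison with cones}
In this subsection $v$ is as in Proposition \ref{prop:class}. We put
\[
W=1\ \text{ if }\lambda>0,\qquad W=G\ \text{ if }\lambda\le0,\qquad A_{r,\Lambda}=\{r/\Lambda\le|x|\le2r\}.
\]
For each $\Lambda\ge2$ and all small $r$ we have
\begin{equation}\label{eq:annulus}
\sup_{A_{r,\Lambda}}v\le C_\Lambda\Bigl(\inf_{A_{r,\Lambda}}v+1\Bigr).
\end{equation}
Indeed, apply \eqref{eq:harnack}, in the original variables, on two balls of radius comparable to the size of the annulus. The tails of the negative part are bounded uniformly in $r$. The infimum over one ball is controlled by the supremum and the positive tail of the other. This argument also works for $n=1$.

\begin{lemma}\label{lm:blowup}
Let $r_j\to0$ and $t_j>0$ with $r_j^{\sigma_\infty}t_j^{-q}\to0$. Suppose that the functions $v_j(z)=(v(r_jz)-a)/t_j$ satisfy $|v_j|\le C(1+|G|)$ for $|z|\le1/(2r_j)$. Let $\phi$ be a cone. Assume that $\limsup v_j\le\phi$ pointwise, or that $\liminf v_j\ge\phi$ pointwise. If $v_j(z_j)-\phi(z_j)\to0$ for some $|z_j|=1$, then $v_j\to\phi$ in $L^q(\mu)$ and locally uniformly in $\R^n\setminus\{0\}$.
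\end{lemma}
\begin{proof}
The integral of $|v_j|^q\dd\mu$ over $\{|z|>1/(2r_j)\}$ is at most $Cr_j^{\sigma_\infty}t_j^{-q}$. By \eqref{eq:holder} and dominated convergence, every subsequence has a further subsequence that converges in both senses. The energy bound in \eqref{eq:holder} lets us pass to the limit in the weak formulation. The limit is thus a $\kappa$-solution in $\R^n\setminus\{0\}$. It lies on one side of $\phi$ and touches it on the unit sphere. By Lemma \ref{lm:touch}(a) it equals $\phi$.
\end{proof}

The next lemma carries a bound from an annulus towards the origin.

\begin{lemma}\label{lm:in}
Let $w_j$ be $\kappa$-solutions in $B_2\setminus\{0\}$ that converge to a cone $\phi$ in $L^q(\mu)$ and uniformly on $\{1/2\le|z|\le1\}$. Let $\phi_j$ be cones whose coefficients converge to those of a cone $\phi'$, where $\phi'<\phi$ on $\{|z|\ge1/2\}$. Assume that $w_j\ge-C$ and $\phi_j\le C$ in $B_1\setminus\{0\}$, and that $\liminf_{z\to0}(w_j-\phi_j)\ge0$. Then $w_j\ge\phi_j$ in $B_1\setminus\{0\}$ for all large $j$.
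\end{lemma}
\begin{proof}
Otherwise, along a subsequence, $w_j-\phi_j$ has a negative minimum over $B_1\setminus\{0\}$ at a point $z_j\in B_{1/2}$. The numbers $\tau_j=\phi_j(z_j)>w_j(z_j)$ lie in $[-C,C]$. The integrand in Lemma \ref{lm:touch}(a) is nonnegative in $B_1$, so
\[
\int_{|y|>1}\bigl[J(w_j-\tau_j)-J(\phi_j-\tau_j)\bigr]k(z_j,y)\dd y\le0.
\]
Pass to a subsequence with $z_j\to z$ and $\tau_j\to\tau$. The integral converges to
\[
\int_{|y|>1}[J(\phi-\tau)-J(\phi'-\tau)]k(z,y)\dd y,
\]
which is positive. This is a contradiction.
\end{proof}

To carry a bound away from the origin we need a barrier. Let $R\in(0,1/2)$ be small. If $\lambda>0$, put $\Psi=1-(|x|/R)^{\lambda/2}$. If $\lambda\le0$, fix $\delta\in(0,1)$ with $\delta|\lambda|<\sigma_\infty$, require $G\ge1$ in $B_R$, and put
\[
\Psi=H(G)-H(G(R\e_1)),\qquad H(t)=\begin{cases}t-t^{1-\delta}&\text{for }t\ge1,\\ \delta(t-1)&\text{for }t\le1.\end{cases}
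\]
In both cases $\Psi$ is a convex function of $G$. Moreover $0<\Psi\le W$ in $B_R$, $\Psi\le0$ outside $B_R$, and $\Psi/W\to1$ at the origin.

\begin{lemma}\label{lm:out}
Given $\epsilon\in(0,1]$ and $t_0>0$, there are $\Lambda\ge2$ and $R>0$ with the following property. If $t\ge t_0$, $r<R/2$ and $v\ge(1+\epsilon)tW$ on $A_{r,\Lambda}$, then $v\ge t\Psi$ on $\{r\le|x|\le R\}$.
\end{lemma}
\begin{proof}
Suppose that $v-t\Psi$ has a negative minimum over $\{r\le|x|\le R\}$ at $x$. Then $2r<|x|<R$. Put $\tau=t\Psi(x)$, so that $v(x)<\tau\le tW(x)$. By convexity there is a cone $\phi\le t\Psi$ with $\phi(x)=\tau$. Then $v-\phi$ has a local minimum at $x$.

For $r\le|y|\le1$ we have $v(y)-v(x)\ge t\Psi(y)-\tau$. Lemma \ref{lm:touch}(a) therefore gives $I_1+I_2+I_3\le0$, where
\begin{align*}
I_1&=\int_{\R^n}\bigl[J(t\Psi-\tau)-J(\phi-\tau)\bigr]k(x,y)\dd y,\\
I_2&=\int_{B_r}\bigl[J(v-\tau)-J(t\Psi-\tau)\bigr]k(x,y)\dd y,\\
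I_3&=\int_{|y|>1}\bigl[J(v-\tau)-J(t\Psi-\tau)\bigr]k(x,y)\dd y.
\end{align*}

The integrand of $I_1$ is nonnegative. We keep only the set $E=\{|x|/3<|y|<|x|/2\}$, for which $\int_Ek(x,y)\dd y\simeq|x|^{-\sigma_\infty}$.

If $\lambda>0$, then $t\Psi-\tau$, $\phi-\tau$ and their difference are all comparable to $t(|x|/R)^{\lambda/2}$ on $E$. Since $\lambda q<\sigma_\infty$, we get $I_1\ge C^{-1}t^qR^{-\sigma_\infty}$.

If $\lambda\le0$, the first two quantities are comparable to $t|x|^\lambda$, and their difference is comparable to $t|x|^{2\lambda}G(x)^{-1-\delta}$. By \eqref{eq:J},
\[
I_1\ge C^{-1}t^q|x|^{\lambda(q+1)-\sigma_\infty}G(x)^{-1-\delta}.
\]
In both cases $I_1\ge\omega(R)\,(tW(x))^q$, where $\omega(R)\to\infty$ as $R\to0$.

Since $\Psi\le0$ outside $B_1$, we have
\[
I_3\ge-C\Bigl(\int|v|^q\dd\mu+\tau^q\Bigr).
\]
As $tW(x)\ge t_0$, it follows that $I_1+I_3>0$ if $R$ is small.

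It remains to see that $I_2\ge0$. We may replace $\Psi$ by $W$, which only decreases $I_2$. Write $y=rz$ and divide the integrand by $(tW(r\e_1))^q$. We have
\[
0\le\frac{\tau}{tW(r\e_1)}\le1,\qquad 1\le\frac{W(rz)}{W(r\e_1)}\le1+|G(z)|.
\]
The normalized bracket is therefore at least a positive constant $c(\epsilon)$ for $1/2<|z|<1$. It is nonnegative for $1/\Lambda\le|z|\le1/2$. It is at least $-C(1+|G(z)|)^q$ for $|z|<1/\Lambda$, because $v\ge0$. Finally, $k(x,y)\simeq|x|^{-N}|y|^\kappa$ on $B_r$, and $(1+|G|)^q|z|^\kappa$ is integrable at the origin. Hence $I_2\ge0$ for large $\Lambda$, and we have a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:class}}
\textit{Step 1. The ratio $v/W$ is bounded near the origin.} Suppose that $v(x_j)/W(x_j)\to\infty$ with $r_j=|x_j|\to0$. Take $\Lambda,R$ from Lemma \ref{lm:out} with $\epsilon=t_0=1$. By \eqref{eq:annulus}, $v\ge2t_jW$ on $A_{r_j,\Lambda}$, with $t_j\to\infty$. The lemma then gives $v\ge t_j\Psi$ on $\partial B_{R/2}$ for all large $j$, which is impossible.

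\textit{Step 2. The ratio $v/W$ has a limit.} Let $\ell=\limsup_{x\to0}v/W$. We may assume $\ell>0$. Choose $x_j\to0$ realizing $\ell$, and put $r_j=|x_j|$. Apply Lemma \ref{lm:blowup} with $a=0$ and $t_j=W(x_j)$. The cone is $\ell G$ if $\lambda<0$, and the constant $\ell$ otherwise. We find that $v/W\to\ell$ uniformly on $A_{r_j,\Lambda}$, for every $\Lambda$.

Now apply Lemma \ref{lm:out} with $t=t_0=\ell/(1+2\epsilon)$ and let $j\to\infty$. This gives $v\ge t\Psi$ in $B_R\setminus\{0\}$. Hence $\liminf v/W\ge\ell/(1+2\epsilon)$ for every small $\epsilon$, and $v/W\to\ell$.

\textit{Step 3. The case $\lambda>0$.} Here $v\to a:=\ell$. Apply Lemma \ref{lm:in} to $w_j=\pm(v-a)/j$, with $\phi=0$ and $\phi_j=-G$. It shows that $|v-a|\le CG$ in $B_1$.

Let $c=\limsup_{x\to0}(v-a)/G$, realized along $x_j$, and put $r_j=|x_j|$. By Lemma \ref{lm:blowup}, $v_j=r_j^{-\lambda}(v(r_j\,\cdot)-a)$ converges to $cG$. Lemma \ref{lm:in} with $\phi_j=(c-\epsilon)G$ gives $v-a\ge(c-\epsilon)G$ in $B_{r_j}$ for large $j$. Thus $(v-a)/G\to c$.

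\textit{Step 4. The case $\lambda\le0$.} The expansion holds with $c=\ell$. It remains to prove that $v$ converges if $\ell=0$. We first show that $v$ is bounded.

Fix $\delta>0$ with $\delta q<\sigma_\infty$. If $q<1$, we also require $\delta<\sigma_0+\lambda$. This is possible: in that case $sp>n$, so $\kappa=\gamma$ and $\sigma_0+\lambda=sp-\alpha>0$. For small $R$ and $0<\epsilon\le1$, put
\[
M=1+\sup_{R\le|x|\le1}v,\qquad\psi=\epsilon G+M(2-|x|^\delta).
\]
Then $\psi$ is a concave function of $G$, and $v-\psi\to-\infty$ at the origin.

Suppose that $v-\psi$ has a positive maximum over $B_1\setminus\{0\}$ at $x$. Then $|x|<R$ and $\tau:=\psi(x)\ge M$. Let $\phi\ge\psi$ be the cone with $\phi(x)=\tau$. Lemma \ref{lm:touch}(a) gives $I_1\le I_3$, where now
\begin{align*}
I_1&=\int_{\R^n}\bigl[J(\phi-\tau)-J(\psi-\tau)\bigr]k(x,y)\dd y,\\
I_3&=\int_{|y|>1}\bigl[J(v-\tau)-J(\psi-\tau)\bigr]k(x,y)\dd y.
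\end{align*}
On the set $E$ used in Lemma \ref{lm:out}, we have $\phi-\psi\simeq M|x|^\delta$, while $\phi-\tau$ and $\psi-\tau$ are comparable to $\epsilon|x|^\lambda+M|x|^\delta$. Hence
\[
I_1\ge C^{-1}M|x|^{\delta-\sigma_\infty}\bigl(\epsilon|x|^\lambda+M|x|^\delta\bigr)^{q-1}.
\]
Note that
\[
C^{-1}|x|^\delta\tau\le\epsilon|x|^\lambda+M|x|^\delta\le2M|x|^\lambda.
\]
We use the first of these bounds when $q\geq1$ and the second when $q<1$. Together with \eqref{eq:J} they give
\begin{align*}
I_1&\ge C^{-1}M\tau^{q-1}|x|^{\delta q-\sigma_\infty},&I_3&\le CM\tau^{q-1}&&\text{if }q\ge1,\\
I_1&\ge C^{-1}M^q|x|^{\delta-\sigma_0-\lambda},&I_3&\le CM^q&&\text{if }q<1.
\end{align*}
The constants do not depend on $\epsilon,M,R$. So $I_1>I_3$ if $R$ is small, a contradiction. Thus $v\le\psi$ in $B_1\setminus\{0\}$. Letting $\epsilon\to0$ gives $v\le2M$ there.

Now let $a=\liminf_{x\to0}v$, realized along $x_j$. By Lemma \ref{lm:blowup}, $v_j=v(|x_j|\,\cdot)\to a$. Suppose that $\limsup_{x\to0}v>a+\epsilon$ for some $\epsilon>0$. We can then choose positive $\eta_j\to0$ so that $v_j>a+\epsilon+\eta_jG$ somewhere in $B_1$. This contradicts Lemma \ref{lm:in}, applied to $w_j=-v_j$ and $\phi_j=-a-\epsilon-\eta_jG$. Hence $v\to a$. \qed

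\subsection{Proof of Theorem \ref{thm:point}}
By Theorem \ref{thm:onesided}, (a) implies (b). After a dilation, a change of sign and the addition of a constant, Proposition \ref{prop:class} applies with $\kappa=0$. This proves the expansion.

Let $sp\le n$. If $c\ne0$, then $u$ is unbounded and the singularity is not removable. If $c=0$, then $u$ is bounded near the origin. A point has zero $(s,p)$-capacity, and such sets are removable for bounded solutions by \cite[Theorem 1.1]{KL}.

Let $sp>n$, so that $|u-a|\le C|x|^\alpha$ near the origin. By \eqref{eq:holder},
\[
[u]^p_{W^{s,p}(B_{4r}\setminus B_r)}\le Cr^{n-sp+\alpha p}=Cr^\alpha
\]
for small $r$. The pairs with $2|x|<|y|<1/2$ contribute at most $C\int_{B_{1/2}}|y|^{\alpha-n}\dd y$ to the energy. Summing over dyadic scales gives $u\in W^{s,p}_{\mathrm{loc}}(B_1)$.

Let $\phi\in C_c^\infty(B_1)$ with $\phi(0)=0$, and let $\zeta$ be a smooth cutoff equal to one near the origin. Then $\|\phi\,\zeta(\cdot/r)\|_{W^{s,p}}^p\le Cr^{p+n-sp}\to0$, so $\E(u,\phi)=0$. Hence there is a constant $m$ with $\E(u,\phi)=m\phi(0)$ for all $\phi\in C_c^\infty(B_1)$.

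The functions $u_r=r^{-\alpha}(u(r\,\cdot)-a)$ satisfy the same identity with the same $m$. They are bounded in $W^{s,p}_{\mathrm{loc}}(\R^n)$ by the estimates above. They converge to $c\Gamma$ locally uniformly and in $L^q(\mu)$. Therefore
\[
m\phi(0)=\E(c\Gamma,\phi)=J(c)\,\E(\Gamma,\phi).
\]
Applied to $\Gamma$ itself, the same argument gives $\E(\Gamma,\phi)=-A\phi(0)$ for a constant $A$. Testing with $(1-\Gamma)_+$ yields $A=\E(\Gamma,\min\{\Gamma,1\})>0$. This proves \eqref{eq:dirac}, and with it the statement on removability. \qed

\section{Limit at infinity}\label{sec:infty}

\begin{theorem}\label{thm:infty}
Let $u$ be $(s,p)$-harmonic outside a ball. Assume one of the following:
\begin{itemize}
\item[(a)] $p\ge2$ and $p(1-s)\ge1$;
\item[(b)] $sp>n$ or $p\ge2$, and $u$ is bounded from one side near infinity.
\end{itemize}
Then $u=a+c\Gamma+o(\Gamma)$ as $|x|\to\infty$, for some $a,c\in\R$. If $c=0$, one can choose $a$ so that also $u\to a$. In particular, if $sp>n$, every solution that is bounded near infinity has a limit there.
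\end{theorem}
\begin{proof}
By Theorem \ref{thm:onesided}(ii), (a) implies (b). After the same normalizations as before, apply Proposition \ref{prop:class} to $u(x^*)$ with $\kappa=\gamma$.
\end{proof}

\begin{corollary}\label{cor:liouville}
Let $p(1-s)>n+1$ and $sp\ne n$. Every $(s,p)$-harmonic function in $\R^n\setminus\{0\}$ has the form $a+c\Gamma$.
\end{corollary}
\begin{proof}
The function $\Gamma$ tends to zero at one of the two ends $0,\infty$, and to infinity at the other. By Theorems \ref{thm:point} and \ref{thm:infty}, $u\to a$ at the first end and $u/\Gamma\to c$ at the second. Thus, for $\epsilon>0$, the function $u-a-(c+\epsilon)\Gamma$ tends to $0$ and to $-\infty$, respectively. By Lemma \ref{lm:touch}(a) it has no positive maximum, so it is nonpositive. Similarly $u\ge a+(c-\epsilon)\Gamma$. Let $\epsilon\to0$.
\end{proof}

When $c=0$, Lemma \ref{lm:two} also gives the rate of convergence.

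\begin{theorem}\label{thm:dipole}
Let $p(1-s)>n+1$. Let $u$ be $(s,p)$-harmonic outside a ball and not constant almost everywhere. Suppose that $c=0$ in Theorem \ref{thm:infty}, and let $a$ be the limit of $u$. Then
\[
u(x)=a+O(|x|^{-1})\qquad\text{and}\qquad\int_{\R^n}J(u-a)\dd z=0.
\]
If also $p>n+2$, then for $0<\delta<\min\{1,p-n-2\}$,
\[
u(x)=a+\frac{b\cdot x}{|x|^2}+O(|x|^{-1-\delta}),\qquad b=\frac{n+sp}{p-1}\,\frac{\int_{\R^n}J(u-a)\,z\dd z}{\int_{\R^n}|u-a|^{p-2}\dd z}.
\]
\end{theorem}

Let $\kappa=\gamma$, $v(x)=u(x^*)-a$ and $v(0)=0$. After a dilation, $v$ is a $\gamma$-solution in $B_2\setminus\{0\}$ and is not constant on $\{|y|>1\}$. It is continuous at the origin, and $v=o(G)$ there. Note that $k(0,y)=|y|^{-2n}$. We first show that Lemma \ref{lm:touch}(b) has a substitute at the puncture.

\begin{lemma}\label{lm:origin}
If $v(y)\le L|y|$ near the origin for some $L>0$, then $J(v)|y|^{-2n}$ is integrable and $\int_{\R^n}J(v)|y|^{-2n}\dd y\ge0$.
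\end{lemma}
\begin{proof}
The positive part of the integrand is integrable, since $q>n$. Suppose that the integral lies in $[-\infty,0)$. Then there are $\beta>0$ and a small $\rho>0$ such that $v\le L|y|$ in $B_\rho$ and
\[
\int_{|y|>\rho}J(v)|y|^{-2n}\dd y\le-3\beta,\qquad 2^N\int_{B_\rho}(2L|y|)^q|y|^{-2n}\dd y\le\beta.
\]
Put $\phi=-LG$ if $\lambda>0$. Put $\phi=-L+\eta G$, with $0<\eta\le L$, if $\lambda\le0$. In both cases $\phi\ge-L$ in $B_1$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ in $B_{1/4}$ and $\chi=1$ outside $B_{1/2}$. Set $\psi=\phi+2L\chi$. We claim that
\begin{equation}\label{eq:claim}
v(y)\le r\psi(y/r)\qquad\text{in }B_r\setminus\{0\}
\end{equation}
for all small $r$, independently of $\eta$.

The inequality holds for $r/2\le|y|\le r$, and in the limit $y\to0$. If it fails, the difference has a positive maximum at a point $x=r\xi$ with $0<|\xi|<1/2$. Since
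\[
-Lr\le r\phi(\xi)\le r\psi(\xi)<v(x)\le Lr,
\]
we have $|v(x)|\le Lr$ and $|\phi(\xi)|\le L$. By Lemma \ref{lm:touch}(b),
\[
0\le\int_{\R^n}J(v(y)-v(x))k(x,y)\dd y.
\]
For small $r$, the region $|y|>\rho$ contributes at most $-2\beta$. The region $r<|y|<\rho$ contributes at most $\beta$. The ball $B_r$ contributes at most
\[
r^{q-n}\int_{B_1}J(\psi(z)-\psi(\xi))k(\xi,z)\dd z.
\]

The last integral is bounded above, uniformly in $\xi$ and $\eta$. For $|\xi|\ge1/8$ this follows from $q>sp$, the Lipschitz continuity of $\psi$ away from the origin, and $G\in L^q(\mu)$. For $|\xi|<1/8$, recall that $\psi=\phi$ in $B_{1/4}$. By \eqref{eq:pointwise} for the cone $\phi$, the integral over $B_{1/4}$ equals
\[
-\int_{|z|>1/4}J(\phi(z)-\phi(\xi))k(\xi,z)\dd z,
\]
which is bounded. So is the integral over $B_1\setminus B_{1/4}$.

We arrive at $0\le-\beta+Cr^{q-n}$, which is false for small $r$. This proves \eqref{eq:claim}. If $\lambda>0$, it contradicts $v=o(G)$. If $\lambda\le0$, letting $\eta\to0$ gives $v\le-Lr$ in $B_{r/4}\setminus\{0\}$, which contradicts $v\to0$.
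\end{proof}

\subsection{Proof of Theorem \ref{thm:dipole}}
\textit{Step 1. The function $v$ is Lipschitz in $B_{1/4}$.} Since $v$ is not constant outside $B_1$ and $q>1$,
\[
m_0:=\inf_{t\in\R}\int_{|y|>1}|v-t|^{q-1}|y|^{-2n}\dd y>0.
\]
Fix $x_0\in B_{1/4}$ and put $M=32\sup_{B_1}|v|$. For $L>0$ with $L\ge\theta(L+3M)$, consider on $\overline{B_1}\times\overline{B_1}$ the function
\[
F(x,x')=v(x)-v(x')-L|x-x'|-M|x-x_0|^2-M|x'-x_0|^2.
\]
Suppose that $F$ has a positive maximum at $(x,x')$. Then $x,x'\in B_{1/2}$ and $v(x)-v(x')>L|x-x'|>0$. For $y\in B_1$,
\[
v(y)-v(x)\le(L+3M)|y-x|,\qquad v(y)-v(x')\ge-(L+3M)|y-x'|.
\]
Define
\[
f(y)=J(v(y)-v(x))k(x,y)-J(v(y)-v(x'))k(x',y).
\]
Lemma \ref{lm:two} shows that $f<0$ almost everywhere in $B_1$. For $|y|>1$ we have $k(x,y)\simeq|y|^{-2n}$ and $|k(x,y)-k(x',y)|\le C|x-x'||y|^{-2n}$. Hence, by \eqref{eq:J},
\[
f(y)\le|x-x'|\bigl(-C^{-1}L|v(y)-v(x')|^{q-1}+C|v(y)-v(x')|^q\bigr)|y|^{-2n}.
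\]
Thus $\int f\le|x-x'|(-C^{-1}Lm_0+C)$. This is negative if $L$ is large, independently of $x_0$.

On the other hand, $\int f\ge0$. This follows from Lemma \ref{lm:touch}(b), with Lemma \ref{lm:origin} for $v$ or $-v$ in its place if $x$ or $x'$ is the origin. So $F\le0$. Taking $x'=x_0$ or $x=x_0$ gives
\[
|v(x)-v(x_0)|\le L|x-x_0|+M|x-x_0|^2,
\]
which proves Step 1.

In particular $|v(x)|\le C|x|$ in $B_1$. Lemma \ref{lm:origin}, applied to $\pm v$, gives
\begin{equation}\label{eq:zero}
\int_{\R^n}J(v)|y|^{-2n}\dd y=0.
\end{equation}
Since $z=y^*$ turns $|y|^{-2n}\dd y$ into $\dd z$, the first two assertions are proved.

\textit{Step 2. The expansion.} Let $p>n+2$, so that $q-1-\delta>n$. Let $r=|x|>0$ be small. We subtract \eqref{eq:zero} from \eqref{eq:pointwise}. By Step 1, the ball $B_{2r}$ contributes $O(r^{q-n})$ to each integral. For $|y|>2r$,
\begin{align*}
J(v(y)-v(x))&=J(v(y))-q|v(y)|^{q-1}v(x)+O\bigl(r^{1+\delta}(|v(y)|+r)^{q-1-\delta}\bigr),\\
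k(x,y)&=|y|^{-2n}\bigl(1+Nx\cdot y^*+O(r^2|y|^{-2})\bigr).
\end{align*}
In the product, the terms beyond first order are bounded by $Cr^{1+\delta}|y|^{q-1-\delta-2n}$ for $2r<|y|<1$. For $|y|>1$ they are bounded by $Cr^{1+\delta}(1+|v|)^q|y|^{-2n}$. Their integral is therefore $O(r^{1+\delta})$. Extending the first order integrals to $B_{2r}$ costs $O(r^{q-n})$, and $q-n>1+\delta$. We obtain
\[
q\,v(x)\int_{\R^n}|v|^{q-1}|y|^{-2n}\dd y=Nx\cdot\int_{\R^n}J(v)\,y^*|y|^{-2n}\dd y+O(r^{1+\delta}).
\]
The substitution $z=y^*$ completes the proof. \qed

\section{Behaviour of the Morrey extremals}\label{sec:morrey}

Let $sp>n$ and let $u$ be a non-constant extremal of \eqref{eq:morrey}. By \cite[Sections 3 and 5]{T}, we may normalize $u$ so that its H\"older seminorm is attained at $\pm\e_n$ and $u(\pm\e_n)=\pm1$. Then $|u|\le1$, $u$ is odd in $x_n$, $u$ is invariant under the orthogonal maps fixing $\e_n$, and
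\begin{equation}\label{eq:EL}
C_\star^p\,\E(u,\phi)=2^{q+n-sp}\bigl(\phi(\e_n)-\phi(-\e_n)\bigr).
\end{equation}

\begin{corollary}
Let $n\ge1$ and $sp>n$, and let $A$ be the constant in \eqref{eq:dirac}.
\begin{itemize}
\item[(i)] As $x\to\e_n$,
\[
u(x)=1-2^{1-\alpha}(AC_\star^p)^{-\frac1{p-1}}|x-\e_n|^\alpha+o(|x-\e_n|^\alpha).
\]
\item[(ii)] The function $u$ tends to zero at infinity and is positive in $\{x_n>0\}$.
\item[(iii)] If $p(1-s)>n+1$, then for some $\delta>0$,
\[
u(x)=b\,\frac{x_n}{|x|^2}+O(|x|^{-1-\delta}),\qquad b=\frac{n+sp}{p-1}\,\frac{\int_{\R^n}|u|^{p-1}|z_n|\dd z}{\int_{\R^n}|u|^{p-2}\dd z}>0.
\]
\end{itemize}
\end{corollary}
\begin{proof}
For (i), apply Theorem \ref{thm:point} at $\e_n$ and compare \eqref{eq:dirac} with \eqref{eq:EL}.

By Theorem \ref{thm:infty}, $u$ has a limit at infinity, and the limit is zero because $u$ is odd. Positivity now follows by the reflection argument of \cite[Section 7]{T}; see also \cite{CL}. We recall it. If $u\le0$ somewhere in $\{x_n>0\}$, then $u$ attains its minimum over this half-space at a point $x\ne\e_n$, with $\tau:=u(x)\le0$. Let $\bar y$ be the reflection of $y$ in $\{y_n=0\}$. Lemma \ref{lm:touch}(a) with a constant cone gives
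\begin{align*}
0\ge{}&\int_{y_n>0}J(u(y)-\tau)\Bigl(\frac1{|x-y|^N}-\frac1{|x-\bar y|^N}\Bigr)\dd y\\
&+\int_{y_n>0}\frac{J(u(y)-\tau)+J(-u(y)-\tau)}{|x-\bar y|^N}\dd y.
\end{align*}
The first integral is positive and the second is nonnegative. This contradiction proves (ii).

In (iii) we have $p>sp+n+1>2n+1\ge n+2$. The assertion follows from Theorem \ref{thm:dipole}, the symmetries of $u$, and (ii).
\end{proof}

\end{document}
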